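# The Particle Complexity of Sequential Monte Carlo Sampling: a square-root law, the role of forgetting, and adaptive resampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle filter with $N$ particles can be used to draw one approximate sample from a distribution on paths of length $T$. Existing guarantees for this draw, including those of Huggins and Roy, require $N$ to be at least of order $T$. We determine the correct order for models with value functions bounded above and below. If the influence of the past decays like $k^{-\alpha}$ at lag $k$, the worst-case number of particles is of order $T^{1/2}$ for $\alpha>1/2$ and of order $T^{1/(1+2\alpha)}$ for $\alpha<1/2$. The upper bound needs no transition densities and no minorization condition. For uniformly ergodic targets we find the leading term $\sigma^2/(2N^2)$ of the Kullback–Leibler divergence, where $\sigma^2=O(T)$ is explicit, and the Gaussian profile of the total variation distance at $N\asymp\sqrt T$. Under strong mixing, the square-root law persists with adaptive resampling based on the ordinary effective sample size. In particular, one run of the filter can be accurate with a number of particles for which particle Gibbs is essentially frozen.

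## 1. Introduction

Sequential Monte Carlo (SMC) approximates a distribution $\pi$ on paths of length $T$ by $N$ interacting particles [9, 5]. In many applications only one path is kept. It may become the state update in a Gibbs sweep, the starting point of a Markov chain, or the text returned by a guided language model. The relevant error is then the distance between $\pi$ and the law $P^N$ of that path.

Huggins and Roy [11] studied this question by bounding $dP^N/d\pi$ from below with a conditional particle filter. They obtained divergence bounds of order $T/N$, and extended them to adaptive resampling under a strengthened notion of effective sample size, the $\infty$-ESS. The ratio $T/N$ also governs the propagation-of-chaos estimates in [5, 6], the two-sided bounds on $dP^N/d\pi$ of Chan, Del Moral and Jasra [4], the fluctuations of the likelihood estimate [3], and the mixing of particle Gibbs [2, 13]. Recent bounds motivated by language models [8, 17] likewise need at least linearly many particles. In the other direction, Golowich et al. [8] give a model in which order $\sqrt T$ particles are necessary. We know of no published bound on $d_{TV}(P^N,\pi)$ that is informative when $N=o(T)$.

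We show that a good sample needs far fewer particles than a good likelihood estimate, and we determine how many. The rest of this section describes the algorithm and states the results.

### 1.1. Particle filters as samplers

Let $(\xi_s)$ be a Markov chain on a standard Borel space, with initial law $M_1$ and kernels $M_s$, and let $g_s>0$ be measurable potentials. The state space may change with $s$, so a state can record an entire prefix. The target is
$$
\pi(dx_{1:T})=Z^{-1}\prod_{s=1}^T g_s(x_s)M_s(x_{s-1},dx_s).
$$

The filter starts from independent $X_1^n\sim M_1$ with weights $W_1^n=1$, for $n=1,\dots,N$. At each time $s<T$ it does one of two things.

- If it *resamples*, it draws ancestors $A_s^n$ independently, with $\mathbb P(A_s^n=k)\propto W_s^kg_s(X_s^k)$, and sets $W_{s+1}^n=1$.
- Otherwise it sets $A_s^n=n$ and $W_{s+1}^n=W_s^ng_s(X_s^n)$.

It then draws $X_{s+1}^n\sim M_{s+1}(X_s^{A_s^n},\cdot)$ independently. At the end it draws an index $B_T$ with probabilities proportional to $W_T^ng_T(X_T^n)$, sets $B_s=A_s^{B_{s+1}}$, and returns $X_s^*=X_s^{B_s}$ for $s\le T$. We write $P^N$ for the law of $X^*_{1:T}$.

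Except in Sections 1.3, 6 and A.2, the theorems concern the filter that resamples at every step. For this filter backward simulation gives a path with the same law [4], so they apply to it as well.

### 1.2. Controlling the sampling error through forgetting

Let $\eta_s$ be the predictive law at time $s$, that is, the law of $\xi_s$ reweighted by $g_1\cdots g_{s-1}$. Let $\pi_s$ be the time-$s$ marginal of $\pi$. The normalized *value function* is
$$
h_s(x)=\frac{d\pi_s}{d\eta_s}(x)\ \propto\ \mathbb E\big[g_s(\xi_s)\cdots g_T(\xi_T)\mid \xi_s=x\big].
$$

**Assumption 1.A.** There is $\beta\ge1$ such that $\beta^{-1}\le h_s\le\beta$ for all $s\le T$.

An upper bound of this kind is assumed in [2, 11], and a two-sided bound in [4].

Under $\pi$ the path is a Markov chain. Write $K_{s,u}$ for its kernel from time $s$ to time $u$. We measure forgetting only through the value functions:
$$
\varrho_k=\max_{1\le s\le T-k}\operatorname{osc}(K_{s,s+k}h_{s+k}),\qquad
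S_N=1+\sum_{k=1}^N\frac{\varrho_k}{\sqrt k},\qquad
\tau(n)=1+\sum_{k=1}^n\varrho_k .
$$
Here $\operatorname{osc}f=\sup f-\inf f$, and $\varrho_k=0$ for $k\ge T$. These coefficients can be small even when the state records the whole past.

**Theorem 1.1.** *If Assumption 1.A holds, there is $C=C(\beta)$ such that for all $N,T\ge1$,*
$$
d_{KL}(P^N\|\pi)\le C\,\frac{T\,S_N^2}{N^2},\qquad d_{TV}(P^N,\pi)\le C\,\frac{\sqrt T\,S_N}{N}.
$$
*If moreover $N\ge C\tau(N)$, then $\log(1+d_{\chi^2}(\pi\|P^N))$ and $\log(1+d_{\chi^2}(P^N\|\pi))$ are at most $CT\tau(N)^2/N^2$. The same bound therefore holds for $d_{KL}(\pi\|P^N)$.*

We always have $S_N\le C\sqrt{N\wedge T}$, which recovers the known order $T/N$. If $\varrho_k\to0$ uniformly in $T$, however slowly, then $o(T)$ particles suffice. If $\sum_k\varrho_k/\sqrt k$ is bounded, then any $N\gg\sqrt T$ suffices. The dependence on forgetting is sharp.

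**Theorem 1.2.** *Let $N\ge2$, $1\le L\le N\wedge T$ and $0<\delta\le1/4$. There is a model on four points, with $\beta=2$ and $\varrho_k\le\delta\mathbf 1\{k<L\}$, such that*
$$
d_{TV}(P^N,\pi)\ge c\min\{1,\ \delta\sqrt{TL}/N\},
$$
*where $c>0$ is universal.*

**Corollary 1.3.** *Fix $\alpha\ge0$ with $\alpha\ne1/2$. For $N\ge2$, the supremum of $d_{TV}(P^N,\pi)$ over all models of horizon $T$ with $\beta=2$ and $\varrho_k\le k^{-\alpha}$ is, up to constants depending on $\alpha$,*
$$
\min\Big\{1,\ \frac{\sqrt T\,(N\wedge T)^{(1/2-\alpha)^+}}{N}\Big\}.
$$
*The number of particles needed for a fixed small error is thus of order $T^{1/2}$ if $\alpha>1/2$, and of order $T^{1/(1+2\alpha)}$ if $\alpha<1/2$.*

Under a standard stability condition we can go beyond worst-case rates and compute the error of each model.

**Assumption 1.B.** There are $\kappa<\infty$ and $\rho<1$ such that $\operatorname{osc}(K_{s,s+k}f)\le\kappa\rho^k\operatorname{osc}f$ for all $s,k$ and all bounded $f$.

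**Theorem 1.4.** *Suppose that Assumptions 1.A and 1.B hold, and let $\sigma^2=\operatorname{Var}_\pi\big(\sum_{s=1}^Th_s(X_s)\big)$.*

1. *There is $C=C(\beta,\kappa,\rho)$ such that for $N\ge C$ and all $T$,*
$$
\Big|d_{KL}(P^N\|\pi)-\frac{\sigma^2}{2N^2}\Big|\le\frac{CT}{N^{5/2}}.
$$
2. *Consider a sequence of models with common $\beta,\kappa,\rho$, along which $T\to\infty$, $N\to\infty$ and $\liminf\sigma^2/T>0$. With $\Phi$ the standard normal distribution function,*
$$
d_{TV}(P^N,\pi)-\Big[2\Phi\Big(\frac{\sigma}{2N}\Big)-1\Big]\longrightarrow0 .
$$

Along such a sequence the error tends to zero if and only if $N/\sqrt T\to\infty$, and it tends to one if $N/\sqrt T\to0$.

Informally, $P^N$ is $\pi$ tilted by $\exp(-N^{-1}\sum_sh_s)$. Earlier bounds pay for the size $T/N$ of this exponent. Its mean is absorbed by normalization, however, and only its fluctuation $\sigma/N$ matters. For fixed $T$ the $1/N$ term of the bias is known [6]. The difficulty here is the range $T\gg N$, in which the genealogy of the particles collapses many times over.

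### 1.3. Adaptive resampling and applications to Gibbs sampling

The ordinary effective sample size of a weight vector is $\mathrm{ESS}_2(W)=\|W\|_1^2/\|W\|_2^2$. Whiteley, Lee and Heine [16] justified its use for estimating expectations. For sampling, the bounds in [11] require the smaller quantity $\|W\|_1/\|W\|_\infty$. Under strong mixing, the ordinary one is enough for the square-root law.

**Assumption 1.C.** There is $\varepsilon\in(0,1)$ such that $M_s(x,\cdot)\ge\varepsilon M_s(x',\cdot)$ and $g_s(x)\ge\varepsilon g_s(x')$ for all $s,x,x'$.

**Assumption 1.D.** The decision to resample at time $s$ is a symmetric function of the pairs $(X_s^n,W_s^n)$. For some $\zeta\in(0,1]$, the filter resamples at least whenever the weights $W_s^ng_s(X_s^n)$ have $\mathrm{ESS}_2$ below $\zeta N$.

This covers both the usual rule and the $\infty$-ESS rule.

**Theorem 1.5.** *If Assumptions 1.C and 1.D hold, there is $C=C(\varepsilon,\zeta)$ such that $d_{KL}(P^N\|\pi)\le CT/N^2$ for all $N,T\ge1$.*

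It follows that an unconditional filter can replace the exact state update in a Gibbs sampler at a cost of order $T^{3/2}$ per sweep. Particle Gibbs without backward sampling needs $N$ to be nearly linear in $T$ (Section 6.2). The equivalence between the two kinds of sampler that [11] proposes as a guiding principle therefore fails for $\sqrt T\ll N\ll T$.

The proofs avoid the likelihood estimate. They combine an entropy inequality for ancestral lines with a bound, uniform in $T$, on the probability that a given particle is an ancestor of the output. Several ideas are borrowed. The source of the bias is Gillespie's observation [7] that a finite population selects against variance in offspring number. The survival bound uses a corrector function and the heterozygosity argument familiar from Wright–Fisher models. The doubling argument in Section 4.2 is an entropy version of a variance recursion from the work of Maxwell and Woodroofe [14] and Peligrad and Utev [15].

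The results have limits. The lower bound in Assumption 1.A excludes hard constraints, we treat only multinomial resampling, and at $\alpha=1/2$ our two bounds differ by a logarithm.

## 2. Preliminaries

Positive constants $c,C$, and those implicit in $O(\cdot)$, depend only on the constants in the assumptions in force. They never depend on $N$, $T$, the time index or the particle positions. We write $\|f\|$ for the supremum norm.

We use the chain rule, convexity and data processing for $d_{KL}$, Pinsker's inequality, and $d_{KL}\le\log(1+d_{\chi^2})$. We also use the following form of Taylor's theorem. If $F$ is twice continuously differentiable on a compact convex set containing the range of a random vector $Y$, then
$$
|\mathbb EF(Y)-F(\mathbb EY)|\le C_F\,\mathbb E|Y-\mathbb EY|^2. \tag{2.1}
$$

Assumption 1.A is in force throughout. It follows from Assumption 1.C, with $\beta=\varepsilon^{-2}$.

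### 2.1. Target distributions

We have $h_T\propto g_T$, $h_s\propto g_s\,M_{s+1}h_{s+1}$ and $\pi_s(1/h_s)=1$. The one-step kernels of $\pi$ are
$$
K_s(x,dy)=\frac{M_s(x,dy)h_s(y)}{M_sh_s(x)} .
$$
We add a dummy state at time $0$, occupied by a single particle, and count the initialization as a resampling step. Then $K_1=\pi_1$. Markov kernels do not increase oscillation, so $\varrho_k$ is nonincreasing in $k$.

### 2.2. One step of the filter

Let $\mathcal F_s$ be generated by the particles up to time $s$ and their ancestors, and put $\mathbb E_s=\mathbb E[\,\cdot\mid\mathcal F_s]$. A *configuration* is a value of $(X_s^n,W_s^n)_{n\le N}$. Statements conditional on $\mathcal F_s$ are meant for the filter started from an arbitrary configuration at time $s$.

Define the *ideal weights* and their empirical measure by
$$
m_s^n=\frac{W_s^nh_s(X_s^n)}{\sum_kW_s^kh_s(X_s^k)},\qquad m_s(f)=\sum_nm_s^nf(X_s^n).
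$$
The output index $B_T$ is drawn from $m_T$. Set
$$
\Lambda_s(k,dy)=m_{s-1}^kK_s(X_{s-1}^k,dy),\qquad \nu_s=m_{s-1}K_s .
$$

Suppose that the step into time $s$ is a resampling step. Given $\mathcal F_{s-1}$, the pairs $(A_{s-1}^n,X_s^n)$ are i.i.d. with law
$$
\bar\mu(k,dy)\propto W_{s-1}^kg_{s-1}(X_{s-1}^k)M_s(X_{s-1}^k,dy).
$$
The identities of Section 2.1 give
$$
\Lambda_s(k,dy)=\bar h(y)\,\bar\mu(k,dy),\qquad \bar h=\nu_s(1/h_s)\,h_s\in[\beta^{-2},\beta^2].
$$
Let $Y_2,\dots,Y_N$ be i.i.d. from the second marginal of $\bar\mu$, and define
$$
G=\sum_{j=2}^N\bar h(Y_j),\qquad\omega(y)=\frac N{\bar h(y)+G},\qquad b_s(y)=\mathbb E\,\omega(y),
$$
where the expectation is over $Y_{2:N}$. Let $\Theta(k,y;x^{1:N})$ be bounded and symmetric in $x^{1:N}$. Exchangeability gives
$$
\mathbb E_{s-1}\sum_nm_s^n\,\Theta(A_{s-1}^n,X_s^n;X_s^{1:N})=\int\Lambda_s(k,dy)\,\mathbb E\big[\omega(y)\,\Theta(k,y;y,Y_{2:N})\big]. \tag{2.2}
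$$
In particular, $\nu_s(b_s)=1$. Write $m^y$ for the measure $m_s$ built from the points $y,Y_2,\dots,Y_N$. The next lemma is proved in Appendix A.1.

**Lemma 2.1.** *At a resampling step with $N\ge2$, the following hold. All coefficients are $\mathcal F_{s-1}$-measurable, and all error terms are uniform in $y$.*

1. *We have $b_s=\gamma_0-\bar h/N+N^{-2}(\gamma_1h_s+\gamma_2h_s^2)+O(N^{-3})$, with $|\gamma_1|,|\gamma_2|\le C$. Consequently $b_s=1-(\bar h-\nu_s\bar h)/N+O(N^{-2})$ and $\|b_s-1\|\le C/N$.*
2. *If $\|\phi\|,\|f\|\le1$, then*
$$
\mathbb E\big[\omega(y)\,m^y(\phi)\,(f(y)-m^y(f))\big]=\nu_s(\phi)\big(f(y)-\nu_sf\big)+N^{-1}\Pi(y)+O(N^{-2}),
$$
*where $\Pi$ is a linear combination of $1,\ f,\ h_s,\ h_sf,\ h_s\phi,\ h_sf\phi$ with coefficients bounded by $C$.*
3. *For bounded $\psi(k,y)$, the quantity $\mathbb E_{s-1}\big(\sum_nm_s^n\psi(A_{s-1}^n,X_s^n)-\Lambda_s\psi\big)^2$ lies between $\beta^{-6}\operatorname{Var}_{\Lambda_s}(\psi)/N$ and $\beta^{6}\operatorname{Var}_{\Lambda_s}(\psi)/N$.*

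The bound $\|b_s-1\|\le C/N$ also holds trivially for $N=1$.

## 3. The Entropy of Ancestral Lines

This section applies to any filter whose resampling decisions are symmetric functions of the current configuration. Fix $u\le T$. Stop the filter at time $u$, draw $B_u$ from $m_u$, and trace its ancestry back as before. For $t\le u$, define:

- the *survival probabilities* $p_{t,u}^n=\mathbb P(B_t=n\mid\mathcal F_t)$, and the ratios $r_{t,u}^n=p_{t,u}^n/m_t^n$;
- $Q_{t,u}$, the conditional law of $(B_t,X^*_{t+1:u})$ given $\mathcal F_t$;
- $\Lambda_{t,u}$, the law obtained by drawing $k$ from $m_t$ and running the target chain from $X_t^k$;
- $D_{t,u}=d_{KL}(Q_{t,u}\|\Lambda_{t,u})$.

Thus $D_{u,u}=0$ and $D_{0,T}=d_{KL}(P^N\|\pi)$.

**Lemma 3.1.** *Let $t<s\le u$ and suppose that $D_{t,s}<\infty$. Let $b=dQ_{t,s}/d\Lambda_{t,s}$, and let $Q'$ be the marginal of $Q_{t,u}$ on $(B_t,X^*_{t+1:s})$. Then*
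$$
D_{t,u}\le\mathbb E_tD_{s,u}+Q'(\log b). \tag{3.1}
$$
*If $|r_{s,u}^n-1|\le\delta$ for all $n$ and all configurations at time $s$, then*
$$
Q'(\log b)\le D_{t,s}+\delta\big(D_{t,s}+\sqrt{2D_{t,s}}\big). \tag{3.2}
$$

*Proof.* Given $\mathcal F_s$ and $B_s=n$, the vector $(B_t,X^*_{t+1:s})$ is determined and $X^*_{s+1:u}$ has law $Q_{s,u}(\cdot\mid n)$. The chain rule and convexity give
$$
D_{t,u}\le d_{KL}(Q'\|\Lambda_{t,s})+\mathbb E_t\sum_np_{s,u}^n\,d_{KL}\big(Q_{s,u}(\cdot\mid n)\,\|\,\Lambda_{s,u}(\cdot\mid n)\big).
$$
By the chain rule again, the sum over $n$ equals $D_{s,u}-d_{KL}(p_{s,u}\|m_s)$.

Both $Q'$ and $Q_{t,s}$ arise by running the filter to time $s$, choosing a particle and reading off its ancestral line. The first chooses with $p_{s,u}$ and the second with $m_s$. Data processing therefore yields
$$
d_{KL}(Q'\|\Lambda_{t,s})=d_{KL}(Q'\|Q_{t,s})+Q'(\log b)\le\mathbb E_t\,d_{KL}(p_{s,u}\|m_s)+Q'(\log b).
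$$
The two terms involving $d_{KL}(p_{s,u}\|m_s)$ are finite, because the $m_s^n$ are bounded below for fixed $N$ and $T$. They cancel, which proves (3.1).

The same description shows that $|dQ'/dQ_{t,s}-1|\le\delta$ under the second hypothesis. Hence $Q'(\log b)\le D_{t,s}+\delta\,Q_{t,s}|\log b|$. Since $b\log(1/b)\le1-b$,
$$
Q_{t,s}|\log b|\le D_{t,s}+2\,d_{TV}(Q_{t,s},\Lambda_{t,s}),
$$
and Pinsker's inequality gives (3.2). ∎

We now specialize to single steps. Let $b_s$ be the density of $Q_{s-1,s}$ with respect to $\Lambda_s$. At a resampling step this agrees with the earlier definition, by (2.2). Let $q_s$ be the density, with respect to $\Lambda_s$, of the $(B_{s-1},X_s^*)$-marginal of $Q_{s-1,T}$.

After resampling, the future of the filter depends symmetrically on the positions and not on the ancestor indices. So $r_{s,T}^n=r(X_s^n;X_s^{1:N})$ for a function $r$ symmetric in its second argument, and (2.2) gives
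$$
q_s(y)=\mathbb E\big[\omega(y)\,r(y;y,Y_{2:N})\big],\qquad r_{s-1,T}^k=K_sq_s(X_{s-1}^k),\qquad\nu_s(q_s)=1. \tag{3.3}
$$
Let $\mathcal G_s$ be generated by $\mathcal F_s$ and $B_s$, with $u=T$. These $\sigma$-algebras form a filtration to which $X^*$ is adapted. At a resampling step, with $x=X^*_{s-1}$,
$$
\mathbb P(X_s^*\in dy\mid\mathcal G_{s-1})=K_s(x,dy)\,\frac{q_s(y)}{K_sq_s(x)}. \tag{3.4}
$$

Iterating (3.1) one step at a time has two consequences. If the filter always resamples, Lemma 2.1(1) gives
$$
D_{t,t+1}\le C/N^2,\qquad D_{t,u}\le C(u-t)/N. \tag{3.5}
$$
For any resampling rule, $\log b_s\le b_s-1$ and $\Lambda_s(b_s-1)=0$ give
$$
d_{KL}(P^N\|\pi)\le\sum_{s=1}^T\mathbb E\,\Lambda_s\big((q_s-1)(b_s-1)\big). \tag{3.6}
$$

## 4. Main Results

### 4.1. Bounding the survival probabilities

Each generation can bias a survival probability by a relative amount of order $1/N$. The next proposition shows that the total bias is governed by forgetting, however many generations remain.

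**Proposition 4.1.** *There is $C_0=C_0(\beta)\ge2$ with the following property. Let $1\le t\le u\le T$ and $\tau=\tau((u-t)\wedge N)$. If $N\ge C_0\tau$, then for every configuration at time $t$ and every $n$,*
$$
|r_{t,u}^n-1|\le C\tau/N .
$$

*Proof.* Fix a set $I$ of particles at time $t$. For $s\ge t$, let $\ell_s^n$ indicate that particle $n$ descends from $I$. Put
$$
a_s=\sum_nm_s^n\ell_s^n,\qquad H_s=a_s(1-a_s),\qquad\Delta_s(f)=\sum_nm_s^n(\ell_s^n-a_s)f(X_s^n).
$$
Then $p_{t,u}(I)=\mathbb E_ta_u$. The functional $\Delta_s$ vanishes on constants and satisfies $|\Delta_s(f)|\le H_s\operatorname{osc}f$.

*Step 1: one generation.* Write $K=K_{s+1}$ and $\bar\ell(k)=\ell_s^k-a_s$. Then $\Lambda_{s+1}(\bar\ell f)=\Delta_s(Kf)$ and $\Lambda_{s+1}(\bar\ell^{\,2})=H_s$. Also
$$
\Delta_{s+1}(f)=\sum_nm_{s+1}^n\,\bar\ell(A_s^n)\big(f(X_{s+1}^n)-m_{s+1}f\big).
$$
So (2.2) and Lemma 2.1(2) give, for $\|\phi\|,\|f\|\le1$,
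$$
\mathbb E_s[a_{s+1}-a_s]=\Delta_s(Kb_{s+1}), \tag{4.1}
$$
$$
\mathbb E_s[m_{s+1}(\phi)\Delta_{s+1}(f)]=m_s(K\phi)\Delta_s(Kf)+N^{-1}\Delta_s(K\Pi)+O(H_s/N^2). \tag{4.2}
$$
Let $\|\cdot\|_s$ be the $L^2$ norm conditional on $\mathcal F_s$. Apply Lemma 2.1(3) to $\bar\ell$, $\bar\ell f$ and $\phi$, after subtracting a constant from $f$ so that $\|f\|\le\operatorname{osc}f$. This gives
$$
\beta^{-3}\sqrt{H_s/N}\le\|a_{s+1}-a_s\|_s\le\beta^3\sqrt{H_s/N}, \tag{4.3}
$$
$$
\big\|m_{s+1}(\phi)\Delta_{s+1}(f)-m_s(K\phi)\Delta_s(Kf)\big\|_s\le C\|\phi\|\operatorname{osc}(f)\sqrt{H_s/N}. \tag{4.4}
$$

*Step 2: a corrector.* Let $\theta=1-1/N$, and define
$$
\Gamma_s=\sum_{v=s+1}^u\theta^{v-s-1}\,m_s\big(K_{s,v}(1/h_v)\big)\,\Delta_s(K_{s,v}h_v),\qquad\tilde a_s=a_s-\Gamma_s/N .
$$
Since $\varrho_k$ is nonincreasing and $\theta^N\le e^{-1}$, we have $\sum_{k\le u-t}\theta^{k-1}\varrho_k\le2\tau$. Thus $|\Gamma_s|\le2\beta\tau H_s$ and $\Gamma_u=0$.

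Let $\Gamma_s^1$ be the term $v=s+1$ of $\Gamma_s$. By (4.1) and Lemma 2.1(1), the leading term of $\mathbb E_s[a_{s+1}-a_s]$ is $-\Gamma_s^1/N$. Apply (4.2) to each term of $\Gamma_{s+1}$, with $f$ centred and divided by its oscillation. The leading terms add up to $\theta^{-1}(\Gamma_s-\Gamma_s^1)$.

In the drift $R_s=\mathbb E_s[\tilde a_{s+1}-\tilde a_s]$, these contributions cancel except for $-(\Gamma_s-\Gamma_s^1)/(N(N-1))$. Collecting this term and the remainders, we obtain
$$
R_s=N^{-2}\sum_j\gamma_j\Delta_s(\psi_j)+O(\tau H_s/N^3). \tag{4.5}
$$
Here the $\psi_j$ are nonrandom functions with $\operatorname{osc}\psi_j\le1$, and $|\gamma_j|\le c_j$ for nonrandom $c_j$ with $\sum_jc_j\le C\tau$. In particular,
$$
|R_s|\le C\tau H_s/N^2. \tag{4.6}
$$

*Step 3: the total heterozygosity.* By (4.4),
$$
\|\Gamma_{s+1}-\Gamma_s\|_s\le C\tau\sqrt{H_s/N}+\big|\theta^{-1}(\Gamma_s-\Gamma_s^1)-\Gamma_s\big|\le C\tau\sqrt{H_s/N}+CH_s .
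$$
Together with (4.3), this shows that for $C_0$ large,
$$
\mathbb E_s(\tilde a_{s+1}-\tilde a_s)^2\ge cH_s/N.
$$
For $C_0$ large we also have $|\tilde a_s|\le2$ and $\tilde a_t(1-\tilde a_t)\le H_t+|\Gamma_t|/N\le2H_t$.

Let $\mathcal H=\sum_{s=t}^{u-1}\mathbb E_tH_s$. Since $\tilde a_u=a_u\in[0,1]$,
$$
\begin{aligned}
0\le\mathbb E_t[\tilde a_u(1-\tilde a_u)]
&=\tilde a_t(1-\tilde a_t)+\sum_{s=t}^{u-1}\mathbb E_t\big[(1-2\tilde a_s)R_s-(\tilde a_{s+1}-\tilde a_s)^2\big]\\
&\le2H_t+\Big(\frac{C\tau}{N^2}-\frac cN\Big)\mathcal H .
\end{aligned}
$$
Increasing $C_0$ once more, we conclude that
$$
\sum_{s=t}^{u-1}\mathbb E_tH_s\le CNH_t. \tag{4.7}
$$

*Step 4: conclusion.* We have
$$
p_{t,u}(I)-m_t(I)=-\Gamma_t/N+\sum_{s=t}^{u-1}\mathbb E_tR_s. \tag{4.8}
$$
By (4.6) and (4.7), the right side is at most $C\tau H_t/N$ in absolute value. Take $I=\{n\}$, for which $H_t\le m_t^n$. ∎

### 4.2. Proof of Theorem 1.1

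Note that $\tau(N)\le\sqrt N\,S_N$. If $N<C_0\tau(N)$, then $S_N^2\ge N/C_0^2$, and the bound on $d_{KL}(P^N\|\pi)$ follows from (3.5). So assume that $N\ge C_0\tau(N)$.

Let $D(n)$ be the supremum of $D_{t,u}$ over all windows with $u-t\le n$ and all starting configurations. By (3.5), $D(1)\le C/N^2$, and $D(n)\le C$ for $n\le N$.

Let $n\le N$, and split a window of length between $n$ and $2n$ after its first $n$ steps. Lemma 3.1 and Proposition 4.1 give
$$
D(2n)\le2D(n)+\frac{C\tau(n)}N\sqrt{D(n)} .
$$
For $x_n=N\sqrt{D(n)/n}$, this implies $x_{2n}\le x_n+C\tau(n)/\sqrt n$. Hence, for every power of two $n\le N$,
$$
x_n\le C+C\sum_{j:\,2^j\le N}2^{-j/2}\tau(2^j)\le CS_N .
$$
The last step uses $\sum_{j:\,2^j\ge k}2^{-j/2}\le C/\sqrt k$. We have shown that $D(n)\le CnS_N^2/N^2$ for these $n$.

Let $n$ be the largest power of two not exceeding $N$. If $T\le n$, apply the last bound at the smallest power of two that is at least $T$.

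If $T>n$, cut the horizon into at most $2T/n$ windows of length at most $n$. Apply Lemma 3.1 to each window in turn, with $u=T$. Proposition 4.1 allows $\delta=C\tau(N)/N$ in every case. Each window therefore contributes at most
$$
D(n)+\frac{C\tau(N)}N\sqrt{D(n)}\le\frac{CnS_N^2}{N^2},
$$
since $\tau(N)\le\sqrt{2n}\,S_N$. This proves the bound on $d_{KL}(P^N\|\pi)$. Pinsker's inequality gives the bound on $d_{TV}$.

For the last assertion, Proposition 4.1, (3.3) and Lemma 2.1(1) give $\|q_s-1\|\le C\tau(N)/N$. By (3.4), the conditional law of $X_s^*$ given $X^*_{1:s-1}$ has a density $f_s$ with respect to $K_s(X^*_{s-1},\cdot)$ that satisfies
$$
|f_s-1|\le\delta:=C\tau(N)/N .
$$
We may assume that $\delta\le1/2$. Under $\pi$, given the past, $f_s$ has mean one, so $f_s^2$ has mean at most $1+\delta^2$ and $1/f_s$ has mean at most $1+2\delta^2$. Since $dP^N/d\pi=\prod_sf_s$, successive conditioning proves both $\chi^2$ bounds. ∎

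### 4.3. Matching lower bounds

*Proof of Theorem 1.2.* A state consists of a type $z\in\{0,1\}$ and a sign $e\in\{-1,1\}$. Divide time into consecutive blocks of length $L$. The sign is redrawn uniformly at every step. The type is redrawn uniformly at the start of each block and is otherwise kept. The potential is
$$
g(z,e)=1+\sqrt\delta\,ze .
$$
Since $M_sg=1$, we have $h_s=\bar h=g\in[1/2,3/2]$. Moreover $K_{s,v}h_v=1+\delta z$ if $s<v$ lie in the same block, and $K_{s,v}h_v$ is constant if they lie in different blocks. This gives the stated bounds on $\beta$ and $\varrho_k$. Under $\pi$, the types of the blocks are independent fair bits.

At the start of a block, the new positions are independent of the past and of the ancestor indices. The parent of the particle eventually selected is therefore a fresh draw with probabilities proportional to $g$. It follows that the blocks of $X^*$ are independent outputs of the filter run on a single block.

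Consider one complete block. Let $a_s$ be the $m_s$-weight of type $1$, set $a_0=1/2$, and let $H_s=a_s(1-a_s)$. The output has type $1$ with probability $\mathbb Ea_L$. Put $\psi(v)=\mathbb E[Nv/(v+G)]$. By (2.2),
$$
\mathbb E_s[a_{s+1}-a_s]=H_s\Big(\tfrac12\psi(1-\sqrt\delta)+\tfrac12\psi(1+\sqrt\delta)-\psi(1)\Big).
$$
For $v\in[1/2,3/2]$ we have $G\ge N/4$ and $v+G\le3N/2$, so
$$
\psi''(v)=-2N\,\mathbb E\big[G/(v+G)^3\big]\le-c/N .
$$
The drift of $a_s$ is thus at most $-c\delta H_s/N$.

By Lemma 2.1(1) and (3), the increment $a_{s+1}-a_s$ has conditional mean and second moment of size $O(H_s/N)$. Hence $\mathbb EH_{s+1}\ge(1-C/N)\mathbb EH_s$, and $\mathbb EH_s\ge1/8$ for $s\le N/(2C)$. Since $L\le N$, it follows that
$$
\mathbb Ea_L\le\tfrac12-c\delta L/N .
$$

There are $n\ge T/(2L)$ complete blocks. Two binomial laws with $n$ trials and success probabilities $1/2$ and $1/2-x$ are at total variation distance at least $c\min\{1,x\sqrt n\}$. Counting the blocks of type $1$ finishes the proof. ∎

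*Proof of Corollary 1.3.* The upper bound follows from Theorem 1.1, because $S_N\le C_\alpha(N\wedge T)^{(1/2-\alpha)^+}$. For the lower bound, apply Theorem 1.2 with $\delta=L^{-\alpha}/4$. Take $L=1$ if $\alpha>1/2$, and $L=N\wedge T$ if $\alpha<1/2$. ∎

## 5. The Divergence of SMC Samplers to Leading Order

In this section Assumptions 1.A and 1.B hold, $u=T$, and $N\ge C$. In particular $\tau(N)\le C$. Define the uniformly bounded functions
$$
V_s=\sum_{v>s}K_{s,v}(h_v-\pi_vh_v),\qquad U_s=h_s-\pi_sh_s+V_s,
$$
$$
d_s(x,y)=U_s(y)-V_{s-1}(x),\qquad\sigma_s^2(x)=\int K_s(x,dy)\,d_s(x,y)^2 .
$$
We have $K_sU_s=V_{s-1}$ and $V_0=V_T=0$. So under $\pi$ the variables $d_s=d_s(X_{s-1},X_s)$ are martingale differences, and their sum is $\sum_s(h_s(X_s)-\pi_sh_s)$. Consequently
$$
\sigma^2=\sum_s\pi_{s-1}(\sigma_s^2)\le CT.
$$

We will need the usual stability estimate: for nonrandom $f$,
$$
\mathbb E|m_sf-\pi_sf|+\mathbb E|\nu_sf-\pi_sf|\le C\operatorname{osc}(f)/\sqrt N. \tag{5.1}
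$$
To prove it, write $m_sf-\pi_sf=\sum_{v=1}^s(m_v-\nu_v)(K_{v,s}f)$ and apply Lemma 2.1(3) and Assumption 1.B to each term. For $\nu_s$, omit the term $v=s$.

**Lemma 5.1.** *The function $e_s=q_s-1+U_s/N$ satisfies $\|e_s\|\le C/N$ and $\mathbb E\,\nu_s|e_s|\le CN^{-3/2}$.*

*Proof.* The first bound follows from $\|q_s-1\|\le C/N$. For the second, we return to the proof of Proposition 4.1, with any $t\ge1$ and any set $I$.

Let $y_s=\sum_{v=s}^{T-1}\mathbb E_tH_v$. Applying (4.7) from time $s$ gives $y_s\le CN(y_s-y_{s+1})$. Hence $y_{t+k}\le CNe^{-k/(CN)}$. The Cauchy–Schwarz inequality on blocks of length $N$ now gives
$$
\sum_{s=t}^{T-1}(\mathbb E_tH_s)^{1/2}\le\sum_{j\ge0}(Ny_{t+jN})^{1/2}\le CN .
$$
For nonrandom $f$ with $\operatorname{osc}f\le1$, write
$$
\Delta_s(f)=\Delta_t(K_{t,s}f)+\sum_{v=t+1}^s\big[\Delta_v(K_{v,s}f)-\Delta_{v-1}(K_{v-1,s}f)\big].
$$
By (4.4) with $\phi=1$,
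$$
\mathbb E_t|\Delta_s(f)|\le C\rho^{s-t}+C\sum_{v=t+1}^s\rho^{s-v}\big(\mathbb E_tH_{v-1}/N\big)^{1/2}.
$$
The right side does not depend on $f$, and its sum over $s$ is at most $C\sqrt N$. Therefore (4.5) and (4.7) give $\sum_s\mathbb E_t|R_s|\le CN^{-3/2}$.

Next, $\Gamma_t=\Delta_t(\hat V_t)$, where
$$
\hat V_t=\sum_{v>t}\theta^{v-t-1}\,m_t\big(K_{t,v}(1/h_v)\big)\,K_{t,v}h_v
$$
does not depend on $I$. Since (4.8) holds for every $I$,
$$
\sum_nm_t^n\Big|r_{t,T}^n-1+\frac{\hat V_t(X_t^n)-m_t\hat V_t}N\Big|\le CN^{-3/2}.
$$
We have $\pi_tK_{t,v}(1/h_v)=1$, $\pi_tV_t=0$ and $1-\theta^k\le k/N$. With (5.1), these facts give
$$
\mathbb E\operatorname{osc}(\hat V_t-V_t)+\mathbb E|m_tV_t|\le C/\sqrt N.
$$
It follows that
$$
\mathbb E\sum_nm_t^n\big|r_{t,T}^n-1+V_t(X_t^n)/N\big|\le CN^{-3/2}.
$$
By (2.2) and (3.3), the left side with $t=s$ dominates $\mathbb E\,\nu_s|q_s-b_s(1-V_s/N)|$. Finally, Lemma 2.1(1) and (5.1) give
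$$
\mathbb E\big\|b_s-1+(h_s-\pi_sh_s)/N\big\|\le CN^{-3/2}.
$$
Combining the last two estimates proves the lemma. ∎

*Proof of Theorem 1.4.* Define a Markov law $\tilde\pi$ by $d\tilde\pi/d\pi=\prod_s(1-d_s/N)$. The density in (3.4) equals
$$
1-\frac{d_s(x,y)}N+e_s(y)-K_se_s(x)+O(N^{-2}). \tag{5.2}
$$
By Proposition 4.1, the law of $B_{s-1}$ given $\mathcal F_{s-1}$ is $(1+O(1/N))\,m_{s-1}$. Lemma 5.1 therefore gives
$$
\mathbb E\,K_s|e_s|(X^*_{s-1})\le CN^{-3/2},\qquad\mathbb E\,K_s(e_s^2)(X^*_{s-1})\le CN^{-5/2}.
$$
Use the chain rule and convexity, and bound each conditional divergence by the corresponding $\chi^2$ divergence. The result is
$$
d_{KL}(P^N\|\tilde\pi)\le CTN^{-5/2}. \tag{5.3}
$$

Let $d_s^*=d_s(X^*_{s-1},X_s^*)$. From (5.2),
$$
\mathbb E\,\Big|\,\mathbb E[d_s^*\mid\mathcal G_{s-1}]+\sigma_s^2(X^*_{s-1})/N\,\Big|\le CN^{-3/2}. \tag{5.4}
$$
By (5.1) and (5.2), both $\mathbb E\sigma_s^2(X^*_{s-1})$ and $\mathbb E(d_s^*)^2$ equal $\pi_{s-1}(\sigma_s^2)+O(N^{-1/2})$. Hence
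$$
\begin{aligned}
d_{KL}(P^N\|\pi)&=d_{KL}(P^N\|\tilde\pi)+\sum_s\mathbb E\log(1-d_s^*/N)\\
&=\frac{\sigma^2}{N^2}-\frac{\sigma^2}{2N^2}+O(TN^{-5/2}).
\end{aligned}
$$
This proves part 1.

For part 2, pass to a subsequence along which $\sigma/N\to z\in[0,\infty]$, and recall that $\sigma^2\asymp T$. By Assumption 1.B, the sum $\sum_s\sigma_s^2(X_{s-1})$ has variance $O(T)$ under $\pi$. It differs from $\sum_sd_s^2$ by a martingale with bounded increments. So both sums equal $\sigma^2+O_P(\sqrt T)$ under $\pi$.

Suppose that $z<\infty$. Then $T=O(N^2)$, and (5.3) gives $d_{TV}(P^N,\tilde\pi)\to0$. The martingale differences $d_s/\sigma$ tend to zero uniformly, and their conditional variances sum to one in probability. The martingale central limit theorem [10, Corollary 3.1] thus gives $\sum_sd_s/\sigma\Rightarrow\mathcal N(0,1)$. Under $\pi$,
$$
\log\frac{d\tilde\pi}{d\pi}=-\frac1N\sum_sd_s-\frac1{2N^2}\sum_sd_s^2+O(T/N^3)\ \Rightarrow\ \mathcal N(-z^2/2,\,z^2).
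$$
Therefore $d_{TV}(\tilde\pi,\pi)=\mathbb E_\pi(1-d\tilde\pi/d\pi)^+\to2\Phi(z/2)-1$.

Suppose that $z=\infty$, and consider the path statistic
$$
\sum_s\big(d_s(x_{s-1},x_s)+\sigma_s^2(x_{s-1})/N\big).
$$
Under $\pi$ it equals $\sigma^2/N+O_P(\sqrt T)$. Under $P^N$, (5.4) shows that it is a martingale with bounded increments plus an error whose $L^1$ norm is $O(TN^{-3/2})$. Both $\sqrt T$ and $TN^{-3/2}$ are $o(\sigma^2/N)$. Thresholding the statistic at $\sigma^2/(2N)$ therefore separates the two laws, and $d_{TV}(P^N,\pi)\to1$. ∎

## 6. Adaptive Resampling and Gibbs Samplers

### 6.1. Proof of Theorem 1.5

Suppose that Assumptions 1.C and 1.D hold. Call a configuration *admissible* if $\mathrm{ESS}_2(W)\ge\zeta N$. The filter maps admissible configurations to admissible configurations, and each of them satisfies $\sum_n(m_s^n)^2\le C/N$.

Consider a step from $s$ to $s+1$ without resampling. Then
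$$
m_{s+1}^n=\frac{m_s^n\chi_n}{\Xi},\qquad\chi_n=\frac{h_{s+1}(X_{s+1}^n)}{M_{s+1}h_{s+1}(X_s^n)},\qquad\Xi=\sum_km_s^k\chi_k. \tag{6.1}
$$
Given $\mathcal F_s$, the $\chi_n$ are independent, have mean one, and lie in $[\beta^{-2},\beta^2]$. The densities in (3.6) are
$$
b_{s+1}(n,y)=\mathbb E_s[1/\Xi\mid X_{s+1}^n=y],\qquad q_{s+1}(n,y)=\mathbb E_s[r_{s+1,T}^n/\Xi\mid X_{s+1}^n=y].
$$
The identity $1/\Xi=1-(\Xi-1)+(\Xi-1)^2/\Xi$ gives
$$
|b_{s+1}(n,y)-1|\le C(m_s^n+1/N). \tag{6.2}
$$

Let $t_*$ be the first time at or after $t$ at which the filter resamples, or $T$ if there is none. The next lemma is proved in Appendix A.2.

**Lemma 6.1.** *For $N\ge C$, the following hold.*

1. *From any admissible configuration at time $t$, $\ |\mathbb E_tm_{t_*}^n-m_t^n|\le Cm_t^n(m_t^n+1/N)$.*
2. *For every $s\ge1$, $\ \mathbb E\sum_n(m_s^n)^3\le C/N^2$.*

If $N$ is below any fixed constant, each term of (3.6) is at most $2\|b_s-1\|\le C$, and the theorem follows. So let $N$ be large.

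Let $R^*$ be the supremum of $|r_{t,T}^n-1|$ over all $n$, all times $t\ge1$, and all admissible configurations at which the filter resamples. Set $R^*=0$ if there are none. It is finite by (3.3), since $r_{t+1,T}^n\le1/m_{t+1}^n\le\beta^2N$ just after resampling.

Particles keep their indices until time $t_*$, so $p_{t,T}^n=\mathbb E_t[m_{t_*}^nr_{t_*,T}^n]$. Lemma 6.1(1) then gives, at every admissible configuration,
$$
|r_{t,T}^n-1|\le C(m_t^n+1/N)+\big(1+C(m_t^n+1/N)\big)R^*. \tag{6.3}
$$
Just after resampling, $m_s^n\le\beta^2/N$. So at a resampling step, (3.3), (6.3) and Lemma 2.1(1) yield
$$
\|q_s-1\|\le C/N+(1+C/N)R^* .
$$
Assumption 1.C implies $K_s(x,\cdot)\ge\varepsilon^2\nu_s$ for every $x$. Since $\nu_s(q_s-1)=0$, it follows that
$$
\|K_sq_s-1\|\le(1-\varepsilon^2)\|q_s-1\|.
$$
By (3.3), this means that
$$
R^*\le(1-\varepsilon^2)\big(C/N+(1+C/N)R^*\big).
$$
Hence $R^*\le C/N$ for large $N$.

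A resampling step now contributes at most $C/N^2$ to (3.6). At a step without resampling, (6.2), (6.3) and $m_{s+1}^n\le\beta^4m_s^n$ give $|q_{s+1}(n,y)-1|\le C(m_s^n+1/N)$. Such a step contributes at most
$$
C\sum_nm_s^n(m_s^n+1/N)^2\le C\sum_n(m_s^n)^3+C/N^2 .
$$
Taking expectations with Lemma 6.1(2) and summing over $s$ proves the theorem. ∎

### 6.2. Comparison with particle Gibbs

Suppose that the model depends on a parameter $\vartheta$, and that the ideal Gibbs sampler alternates exact draws of $\vartheta$ and of the path. Replace each path update by a fresh run of the unconditional filter.

**Corollary 6.2.** *Suppose that, with constants not depending on $\vartheta$, either Theorem 1.5 applies or Theorem 1.1 applies with $S_N$ bounded. If the two samplers start from the same state, the laws of their first $k$ sweeps are within $C\sqrt{kT}/N$ in total variation.*

*Proof.* By the chain rule, the Kullback–Leibler divergence between the two laws is at most $CkT/N^2$. Apply Pinsker's inequality. ∎

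The conditional filter of Andrieu, Doucet and Holenstein [1] behaves differently. The following elementary bound is a form of the well-known path degeneracy problem.

**Proposition 6.3.** *Under Assumption 1.C, consider the conditional filter with reference path $y_{1:T}$, resampling at every step, and no backward sampling. Its output has first coordinate $y_1$ with probability at least $1-(1-\varepsilon^2/N)^T$.*

*Proof.* Condition on all particle positions. The final index and the ancestors of the free particles are then independent. By Bayes' rule and Assumption 1.C, each of them equals the index of the reference particle with probability at least $\varepsilon^2/N$. Traced backward, the output line has $T$ such chances to meet the reference path, and it stays on that path once they meet. ∎

Take $N\approx T^\gamma$ with $1/2<\gamma<1$. One unconditional run has error $O(T^{1/2-\gamma})$, whereas particle Gibbs typically needs at least $\exp(cT^{1-\gamma})$ sweeps to change its first coordinate. Backward sampling removes this obstruction when transition densities can be evaluated [12]. Corollary 6.2 requires only the ability to simulate the transitions and evaluate the potentials.

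## Appendix A. Additional Proofs

### A.1. Proof of Lemma 2.1

We have $\mathbb EG=N-1$ and $cN\le G\le CN$.

For part 1, use
$$
\frac1{\bar h+G}=\frac1G-\frac{\bar h}{G^2}+\frac{\bar h^2}{G^3}-\frac{\bar h^3}{G^3(\bar h+G)} .
$$
By (2.1), $N\,\mathbb EG^{-2}=1/N+O(N^{-2})$. Also $N\,\mathbb EG^{-3}=O(N^{-2})$, and the last term contributes $O(N^{-3})$ to $b_s$. Since $\bar h$ is a bounded multiple of $h_s$, the expansion follows. Its two consequences follow from $\nu_s(b_s)=1$.

For part 2, let $m^-$ be the $\bar h$-weighted empirical measure of $Y_2,\dots,Y_N$, and let
$$
x=\frac{\bar h(y)}{\bar h(y)+G}=\frac{\bar h(y)}G+O(N^{-2}).
$$
Then $m^y=(1-x)m^-+x\delta_y$ and $\omega(y)=(1-x)N/G$. The expression inside the expectation is therefore
$$
\begin{aligned}
&\frac NG(1-x)^2\big(f(y)-m^-f\big)\big(m^-\phi+x(\phi(y)-m^-\phi)\big)\\
&\qquad=\frac NG\big(f(y)-m^-f\big)\Big[m^-\phi+\frac{\bar h(y)}G\big(\phi(y)-3m^-\phi\big)\Big]+O(N^{-2}).
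\end{aligned}
$$
Apply (2.1) to the sample means of $\bar h$, $\bar h\phi$ and $\bar hf$. This gives
$$
\mathbb E\Big[\frac NG\,m^-\phi\Big]=\nu_s\phi+O(1/N),\qquad\mathbb E\Big[\frac NG\,m^-\phi\;m^-f\Big]=\nu_s\phi\;\nu_sf+O(1/N).
$$
These two errors do not depend on $y$, and they supply the coefficients of $f$ and $1$ in $\Pi$. The terms containing $\bar h(y)/G$ supply the other four coefficients.

For part 3, we may assume that $\Lambda_s\psi=0$. The weighted average is then the ratio of the sample means of $\bar h\psi$ and $\bar h$. The denominator lies in $[\beta^{-2},\beta^2]$. The numerator has mean zero and second moment $\Lambda_s(\bar h\psi^2)/N$, which gives both bounds. ∎

### A.2. Proof of Lemma 6.1

A resampling step also has the form (6.1), with $m_s^n$ replaced by $1/N$ and $\chi_n=\bar h(X_{s+1}^n)$. To treat both cases together, write $m_{s+1}^n=\hat m^n\chi_n/\Xi$, where $\hat m$ is either $m_s$ or the uniform vector.

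Define
$$
\lambda_s=\sup_x\operatorname{Var}_{M_{s+1}(x,\cdot)}(h_{s+1})\le\beta^2 .
$$
Any mixture of the laws $M_{s+1}(x,\cdot)$ dominates $\varepsilon$ times any other such mixture. Since $\operatorname{Var}_\mu f=\min_a\mu((f-a)^2)$, the conditional variances satisfy
$$
c\lambda_s\le\operatorname{Var}\chi_n\le C\lambda_s,\qquad\operatorname{Var}\Xi\le C\lambda_s/N .
$$
Expanding $1/\Xi$ as for (6.2), and then using (2.1), we obtain for each integer $j\ge1$
$$
|\mathbb E_sm_{s+1}^n-\hat m^n|\le C\lambda_s\hat m^n(\hat m^n+1/N),\qquad\mathbb E_s(m_{s+1}^n)^j\le e^{C_j\lambda_s}(\hat m^n)^j. \tag{A.1}
$$

We next show that the filter cannot accumulate much variance without resampling. Let $J_s=\sum_n\sqrt{m_s^n}$. Hölder's inequality gives $J_s^2\sum_n(m_s^n)^2\ge1$, so $cN\le J_s^2\le N$ at admissible configurations.

At a step without resampling,
$$
J_{s+1}/J_s=Y/\sqrt\Xi,\qquad Y=J_s^{-1}\sum_n\sqrt{m_s^n\chi_n}.
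$$
Since $1-\mathbb E\sqrt{\chi_n}=\frac12\mathbb E(\sqrt{\chi_n}-1)^2$, there is $c_1>0$ with $\mathbb E_sY\le e^{-2c_1\lambda_s}$. Also $\operatorname{Var}Y\le C\lambda_s/J_s^2\le C\lambda_s/N$. By (2.1), once $N$ is large in terms of $j$,
$$
\mathbb E_s(J_{s+1}/J_s)^j\le e^{-2c_1j\lambda_s}+C_j'\lambda_s/N\le e^{-c_1j\lambda_s}.
$$

Let $\mathcal N_{t,s}$ be the event that there is no resampling at times $t,\dots,s-1$, and let $L_{t,s}=\lambda_t+\dots+\lambda_{s-1}$. Iterating the last bound and using $cN\le J^2\le N$ gives
$$
\mathbb P(\mathcal N_{t,s}\mid\mathcal F_t)\le C^je^{-c_1jL_{t,s}}.
$$
Fix $j$ with $c_1j\ge2+\max_{i\le6}C_i$. The Cauchy–Schwarz inequality and (A.1) then give
$$
\mathbb E_t\big[(m_s^n)^i\,\mathbf 1_{\mathcal N_{t,s}}\big]\le Ce^{-L_{t,s}}(m_t^n)^i,\qquad i=1,2,3. \tag{A.2}
$$

For part 1, write
$$
m_{t_*}^n-m_t^n=\sum_{s=t}^{T-1}\mathbf 1_{\mathcal N_{t,s+1}}(m_{s+1}^n-m_s^n).
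$$
The event $\mathcal N_{t,s+1}$ belongs to $\mathcal F_s$ and is contained in $\mathcal N_{t,s}$. By (A.1) and (A.2),
$$
|\mathbb E_tm_{t_*}^n-m_t^n|\le Cm_t^n(m_t^n+1/N)\sum_s\lambda_se^{-L_{t,s}} .
$$
Comparison with an integral bounds the last sum by $e^{\beta^2}$.

For part 2, let $\Psi_s=\sum_n(m_s^n)^3$, so that $\Psi_s\ge N^{-2}$. By (A.1), $\mathbb E_s\Psi_{s+1}\le e^{C_3\lambda_s}\Psi_s$ at every step, and $\mathbb E_s\Psi_{s+1}\le e^{C_3\lambda_s}N^{-2}$ at a resampling step.

Choose $L_0$ so that the factor $Ce^{-L_0}$ in (A.2) is at most $1/2$. If $L_{1,s}\le L_0$, then $\mathbb E\Psi_s\le e^{C_3L_0}\,\mathbb E\Psi_1\le C/N^2$. Otherwise, let $t$ be the largest time with $L_{t,s}>L_0$, so that $L_{t,s}\le L_0+\beta^2$. On $\mathcal N_{t,s}$ use (A.2). On its complement, restart at the first resampling time from $t$ onward. This gives
$$
\mathbb E\Psi_s\le\tfrac12\,\mathbb E\Psi_t+e^{C_3(L_0+\beta^2)}N^{-2}.
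$$
Induction on $s$ completes the proof. ∎

## References

1. C. Andrieu, A. Doucet and R. Holenstein. Particle Markov chain Monte Carlo methods. *J. R. Stat. Soc. B* 72 (2010), 269–342.
2. C. Andrieu, A. Lee and M. Vihola. Uniform ergodicity of the iterated conditional SMC and geometric ergodicity of particle Gibbs samplers. *Bernoulli* 24 (2018), 842–872.
3. J. Bérard, P. Del Moral and A. Doucet. A lognormal central limit theorem for particle approximations of normalizing constants. *Electron. J. Probab.* 19 (2014). arXiv:1307.0181.
4. H. P. Chan, P. Del Moral and A. Jasra. A sharp first order analysis of Feynman–Kac particle models. arXiv:1411.3800 (2014).
5. P. Del Moral. *Feynman–Kac Formulae*. Springer, 2004.
6. P. Del Moral, A. Doucet and G. W. Peters. Sharp propagation of chaos estimates for Feynman–Kac particle models. *Theory Probab. Appl.* 51 (2007), 459–485.
7. J. H. Gillespie. Natural selection for within-generation variance in offspring number. *Genetics* 76 (1974), 601–606.
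8. N. Golowich, F. Chen, D. Rohatgi, R. Singhal, C. Domingo-Enrich, D. J. Foster and A. Krishnamurthy. Reject, resample, repeat: understanding parallel reasoning in language model inference. arXiv:2603.07887 (2026).
9. N. J. Gordon, D. J. Salmond and A. F. M. Smith. Novel approach to nonlinear/non-Gaussian Bayesian state estimation. *IEE Proc. F* 140 (1993), 107–113.
10. P. Hall and C. C. Heyde. *Martingale Limit Theory and Its Application*. Academic Press, 1980.
11. J. H. Huggins and D. M. Roy. Sequential Monte Carlo as approximate sampling: bounds, adaptive resampling via ∞-ESS, and an application to particle Gibbs. *Bernoulli* 25 (2019), 584–622.
12. J. Karjalainen, A. Lee, S. S. Singh and M. Vihola. Mixing time of the conditional backward sampling particle filter. arXiv:2312.17572 (2023).
13. F. Lindsten, R. Douc and E. Moulines. Uniform ergodicity of the particle Gibbs sampler. *Scand. J. Stat.* 42 (2015), 775–797.
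14. M. Maxwell and M. Woodroofe. Central limit theorems for additive functionals of Markov chains. *Ann. Probab.* 28 (2000), 713–724.
15. M. Peligrad and S. Utev. A new maximal inequality and invariance principle for stationary sequences. *Ann. Probab.* 33 (2005), 798–815.
16. N. Whiteley, A. Lee and K. Heine. On the role of interaction in sequential Monte Carlo algorithms. *Bernoulli* 22 (2016), 494–529.
17. Y. Zhu and Y. Lu. On the power of (approximate) reward models for inference-time scaling. arXiv:2602.01381 (2026).
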